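\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\Large\textbf{A Short Proof of the Characterization of\\ Conditional Maximum Likelihood Updating}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{tang} characterizes the conditional maximum likelihood rule (CML) by three axioms: independence of irrelevant signals, ratio consistency, and increased sensitivity after updating. We prove this theorem in full in about a page, with no lemmas. The proof pads each probability of the observed signal up to its maximum and collects the remaining probability in one atom. Two positions of the atom supply both of the comparisons that are needed, and one bet for each pair of states identifies the posterior. We also show that one comparison is not enough.
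\bigskip

\textit{Keywords}: ambiguous information; conditional maximum likelihood; max-min expected utility; updating
\bigskip

\textit{JEL Codes}: D01, D81, D83
\end{abstract}

\section{Introduction}
A decision maker (henceforth DM) may know the probability of every payoff-relevant state without knowing how signals are generated. If he applies Bayes' rule to each joint distribution that he finds plausible, a signal can turn his single prior into a set of posteriors. In the experiment of \citet{so}, ambiguity averse subjects do not behave in this way. The conditional maximum likelihood rule (henceforth CML) of \citet{tang} always yields a single posterior. Let $m(s)$ be the largest probability that any of the DM's priors gives to state $s$ together with the observed signal $\theta$, and let $M=\sum_s m(s)$. The CML posterior is $m/M$.\medskip

Tang's main theorem characterizes CML by independence of irrelevant signals (IIS), ratio consistency (RC) and increased sensitivity after updating (ISU). The original proof has three lemmas. It splits each prior into a marginal and likelihoods, builds two auxiliary prior sets by rescaling these, and translates RC into an equality between sets of conditional posteriors. We prove the same theorem without the splitting, the rescaling or the translation.\medskip

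The idea is to add probability instead of rescaling it. Given a prior $p$, keep each $p(s,\theta)$ and put the shortfall $m(s)-p(s,\theta)$ on a second signal. The two entries hedge each other, since their sum is $m(s)$ whatever $p$ is. The unused probability, $1-M$, does not depend on $p$ either, so it can be treated as one atom and placed on a spare state. If the atom lies on a third signal, IIS says that the posterior is the original one. If it lies on $\theta$, ISU determines the posterior outright. RC says that moving the atom from one position to the other preserves fair bets between the other states.\bigskip

\textbf{Related Literature.}
The closest work is \citet{tang}, which contains the only earlier proof that we know of. The rule, the axioms and the theorem are Tang's. So is the plan of making one comparison by IIS and another by RC, with a third state absorbing spare probability. We also take from that paper the test of ISU on a bet of value zero, the remark that lower bounds summing to one determine a posterior, and the check that CML satisfies ISU. Our contribution is the additive construction and the direct argument that replaces the lemmas.\medskip

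Other updating rules for the max-min model of \citet{gs89} are axiomatized by \citet{gs93}, \citet{pires}, \citet{cheng} and \citet{kovach}. For belief functions, normalizing the upper probabilities of singletons is known as the plausibility transformation \citep{cs}. From this literature we use only the max-min representation, which the definition of CML already presupposes.\medskip

Sections \ref{sec_framework} and \ref{sec_model} recall the setting and the rule. Section \ref{sec_char} states the theorem and illustrates the construction. Section \ref{sec_disc} compares the two proofs, and Section \ref{sec_conc} concludes. The complete proof of the theorem is Appendix A.

\section{Framework}\label{sec_framework}
\subsection{Preliminary}
The state space $S$ is finite, with $|S|\ge 3$, and the signal space $\Theta$ is countably infinite. Payoffs lie in a nondegenerate interval $\mathbb{K}\subseteq\mathbb{R}$. Acts are maps $f:S\to\mathbb{K}$ and extended acts are maps $f^*:S\times\Theta\to\mathbb{K}$. We write $f^*|\theta$ for the act $f^*(\cdot,\theta)$, and $f[E]g$ for the function equal to $f$ on $E$ and to $g$ elsewhere. Payoffs are identified with constant functions, and points with singletons. Thus $y[s]z[t]w$ pays $y$ at $s$, $z$ at $t$ and $w$ elsewhere. The indicator of $E$ is $\one_E$, and the point mass at $e$ is $\delta_e$.\medskip

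A positive affine change of payoffs affects none of the definitions or axioms below. We therefore assume that $[-1,1]\subseteq\mathbb{K}$.

\subsection{Evaluation Functions and Updating Rules}
A set $\mathcal{P}$ of priors is \textit{simple} if it is a nonempty, compact and convex set of probability distributions on $S\times\Theta'$, for some finite $\Theta'\subseteq\Theta$, and its members have a common marginal on $S$. An \textit{extended evaluation function} $V$ and an \textit{evaluation function} $U$ are maps of the form
$$V(f^*)=\min_{p\in\mathcal{P}}\mathbb{E}_p(f^*),\qquad U(f)=\min_{q\in\mathcal{Q}}\mathbb{E}_q(f),$$
where $\mathcal{P}$ is simple and $\mathcal{Q}$ is a nonempty, compact and convex set of probability distributions on $S$.\footnote{Tang introduces the same two classes through conditions on the functions. On a finite space, the first five conditions (identity, continuity, certainty independence, monotonicity and uncertainty aversion) are equivalent to being the minimal expectation over a unique nonempty, compact and convex set of probabilities \citep{gs89}. The sixth says that $V$ depends on finitely many signals. The seventh says that if two extended acts depend only on the state and have equal value, then their average has that value too. A common marginal clearly implies this. Conversely, let $a$ and $b$ be the least and greatest values of $p(s\times\Theta)$ on $\mathcal{P}$. Both $\one_{s\times\Theta}-a$ and $b-\one_{s\times\Theta}$ have value $0$, and their average is the constant $(b-a)/2$, so $a=b$.}
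These sets \textit{represent} $V$ and $U$, and we call the members of $\mathcal{Q}$ the \textit{posteriors} of $U$. We write $\mathcal{V}$ for the class of extended evaluation functions and $\mu_V$ for the common marginal of $\mathcal{P}$.\medskip

A signal $\theta$ is \textit{non-null} for $V$, written $\theta\in\Theta_V$, if $p(S\times\theta)>0$ for some $p\in\mathcal{P}$. An \textit{updating rule} assigns an evaluation function $V_\theta$ to every $V\in\mathcal{V}$ and $\theta\in\Theta_V$.

\section{Model}\label{sec_model}
Only one observed signal $\theta$ is considered at a time, so we omit it from the following notation. If $\mathcal{P}$ represents $V$, put
\begin{equation}\label{eq_m}
m_V(s)=\max_{p\in\mathcal{P}}p(s,\theta)=-V(-\one_{(s,\theta)}),\qquad M_V=\sum_{s\in S}m_V(s).
\end{equation}
Since $m_V\le\mu_V$, we have $M_V\le1$. Also, $M_V>0$ exactly when $\theta\in\Theta_V$.

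\begin{definition}
CML is the updating rule under which $m_V/M_V$ is the only posterior of $V_\theta$, for all $V\in\mathcal{V}$ and $\theta\in\Theta_V$.
\end{definition}

\section{Characterization}\label{sec_char}
The axioms use two notions. For $E\subseteq S\times\Theta$, write $V\approx^E W$ if $V(f^*[E]x)=W(f^*[E]x)$ for every extended act $f^*$ and payoff $x$. The expectation of $f^*[E]x$ depends only on the restriction of the prior to $E$. Hence $V\approx^E W$ whenever the priors of $V$ and of $W$ have the same set of restrictions to $E$.\medskip

An evaluation function $U$ is \textit{strictly increasing} on $S'\subseteq S$ if $U(x[S']f)<U(y[S']f)$ for every act $f$ and all payoffs $x<y$. This holds if every posterior gives $S'$ probability at least some $c>0$, because the difference is then at least $c(y-x)$.\bigskip

\textbf{Independence of Irrelevant Signals (Axiom IIS).} Let $V,W\in\mathcal{V}$ and $\theta\in\Theta_V$. Then $V\approx^{S\times\theta}W$ implies $V_\theta=W_\theta$.\bigskip

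\textbf{Ratio Consistency (Axiom RC).} Let $V,W\in\mathcal{V}$, $\theta\in\Theta_V\cap\Theta_W$ and $s\ne t$. Suppose that $V\approx^{\{s,t\}\times\Theta}W$ and that $V_\theta$ and $W_\theta$ are strictly increasing on $\{s,t\}$. Then, for all payoffs $y,z,w$,
$$V_\theta(y[s]z[t]w)=w\iff W_\theta(y[s]z[t]w)=w.$$

\textbf{Increased Sensitivity after Updating (Axiom ISU).} Let $V\in\mathcal{V}$ and $\theta\in\Theta_V$. Let $f^*$ and $g^*=f^*+\epsilon\one_{(s,\theta)}$ be extended acts, where $s\in S$ and $\epsilon>0$. If $V(f^*)=V_\theta(f^*|\theta)$, then $V(g^*)\le V_\theta(g^*|\theta)$.

\begin{theorem}[\citealp{tang}, Theorem 1]\label{thm_main}
CML satisfies axioms IIS, RC and ISU, and it is the only updating rule that satisfies all three.
\end{theorem}

An example shows how the proof of sufficiency works.\medskip

\textbf{Example 1.} Let $S=\{s,t,r\}$. Table 1 lists the priors of three extended evaluation functions, with $a$ ranging over $[0.1,0.3]$. For $V$ we have $m=(0.3,0.2,0.1)$, so the atom has mass $0.4$. It is shown in bold.

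\begin{center}
\textbf{Table 1}\par\nopagebreak\medskip
\footnotesize
\begin{tabular}{|c|c|c|}\hline
$V$&$\theta$&$\theta'$\\\hline
$s$&$a$&$0.4-a$\\\hline
$t$&$0.3-a$&$a$\\\hline
$r$&$0.1$&$0.2$\\\hline
\end{tabular}\quad
\begin{tabular}{|c|c|c|c|}\hline
$W$&$\theta$&$\theta'$&$\theta''$\\\hline
$s$&$a$&$0.3-a$&$0$\\\hline
$t$&$0.3-a$&$a-0.1$&$0$\\\hline
$r$&$0.1$&$0$&$\mathbf{0.4}$\\\hline
\end{tabular}\quad
\begin{tabular}{|c|c|c|}\hline
$W'$&$\theta$&$\theta'$\\\hline
$s$&$a$&$0.3-a$\\\hline
$t$&$0.3-a$&$a-0.1$\\\hline
$r$&$0.1+\mathbf{0.4}$&$0$\\\hline
\end{tabular}
\end{center}

The $\theta$ columns of $V$ and $W$ coincide, so $V_\theta=W_\theta$ by IIS. Under $W$ and $W'$, a bet on any cell of the $\theta'$ column is worth zero both before and after $\theta$. Extending the bet to the adjacent $\theta$ cell makes it unambiguous. ISU therefore bounds the posteriors of $W_\theta$ below by $(0.3,0.2,0.1)$, and those of $W'_\theta$ by $(0.3,0.2,0.5)$. The second bound sums to one, so it is exact. The bet that wins $0.2$ at $s$ and loses $0.3$ at $t$ is then worth zero under $W'_\theta$, and by RC under $V_\theta$ as well. Hence every posterior $q$ of $V_\theta$ has $0.2\,q(s)\ge0.3\,q(t)$. The corresponding inequalities for all ordered pairs of states force $q=(1/2,1/3,1/6)$.

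\section{Discussion}\label{sec_disc}
\subsection{Comparison with the Original Proof}
Three parts of Tang's argument are no longer needed.\medskip

First, Tang's Lemma 3 specifies two auxiliary prior sets by eleven conditions on marginals and likelihoods, with separate cases for vanishing denominators. Formula (\ref{eq_pad}) gives both of our sets. It involves no likelihoods and no division. One calculation, (\ref{eq_bound}), then both identifies the posterior of $W'_\theta$ and verifies the monotonicity hypothesis of RC.\medskip

Second, Tang's Lemma 1, which is used in both directions of the theorem, shows that the conclusion of RC is equivalent to the equality of two sets of conditional posteriors. We never condition a posterior. A bet whose max-min value is zero has nonnegative expectation under every posterior, and these inequalities suffice once they are summed.\medskip

Third, the original proof of necessity recovers the restricted prior sets from the relation $V\approx^E W$, a step that rests on convex duality. We read $m_V(s)$ off the single extended act in (\ref{eq_m}).

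\subsection{What Cannot Be Removed}
Both proofs compare $V$ with two auxiliary functions for a given pair of states, and both apply ISU at a function with $M=1$. The next proposition explains why. It is not used in the proof of Theorem \ref{thm_main}.

\begin{proposition}\label{prop_limit}
(a) Let $V,W\in\mathcal{V}$ and $\theta\in\Theta_V$. Some updating rule makes $\mu_V$ the only posterior of $V_\theta$ and satisfies every instance of the three axioms that involves no extended evaluation function other than $V$ and $W$.

(b) Let $\eta\in(0,1)$. Some updating rule other than CML satisfies IIS, RC and every instance of ISU in which $M_V\le\eta$.
\end{proposition}

By (a), a single auxiliary function cannot even exclude that the DM ignores the signal. By (b), any proof must use ISU where $M$ is equal to, or arbitrarily close to, one.

\section{Conclusion}\label{sec_conc}
Tang's characterization follows from moving one atom of mass $1-M$. Axioms IIS and ISU guarantee each state a posterior probability of at least $m(s)$. With RC added, the remaining probability must be shared in the same proportions.

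\section{Appendix}
\subsection{Appendix A: Proof of Theorem \ref{thm_main}}
\begin{proof}
\textbf{(Necessity.)} Let the rule be CML. If $V\approx^E W$ and $(s,\theta)\in E$, then $m_V(s)=m_W(s)$ by (\ref{eq_m}), because $-\one_{(s,\theta)}$ vanishes off $E$. Taking $E=S\times\theta$ gives IIS. Taking $E=\{s,t\}\times\Theta$ gives RC, since $V_\theta(y[s]z[t]w)=w$ is equivalent to $m_V(s)(y-w)+m_V(t)(z-w)=0$. For ISU, passing from $f^*$ to $g^*=f^*+\epsilon\one_{(s,\theta)}$ raises the expectation under each prior by at most $\epsilon\, m_V(s)$. Hence
\begin{equation}\label{eq_nec}
V(g^*)-V(f^*)\le\epsilon\,m_V(s)\le\epsilon\,m_V(s)/M_V=V_\theta(g^*|\theta)-V_\theta(f^*|\theta).
\end{equation}

\textbf{(Sufficiency.)} Let the rule satisfy the three axioms. Fix $V$ represented by $\mathcal{P}$, a signal $\theta\in\Theta_V$ and a posterior $q$ of $V_\theta$. Write $m=m_V$ and $M=M_V$. It is enough to prove
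\begin{equation}\label{eq_goal}
m(t)q(s)\ge m(s)q(t)\qquad\text{for all }s,t\in S.
\end{equation}
Indeed, summing over $t$ gives $q\ge m/M$, and equality follows because both sides are probability vectors.\medskip

Inequality (\ref{eq_goal}) is trivial if $s=t$ or $m(s)=0$. Otherwise, choose a state $r\notin\{s,t\}$ and distinct signals $\theta',\theta''\ne\theta$. For $p\in\mathcal{P}$ and $\sigma\in\{\theta,\theta''\}$, define
\begin{equation}\label{eq_pad}
p^\sigma=\sum_{u\in S}\Big(p(u,\theta)\,\delta_{(u,\theta)}+\big(m(u)-p(u,\theta)\big)\,\delta_{(u,\theta')}\Big)+(1-M)\,\delta_{(r,\sigma)}.
\end{equation}
The coefficients are nonnegative, the marginal on $S$ is always the probability vector $\nu=m+(1-M)\delta_r$, and the map $p\mapsto p^\sigma$ is affine. So $\{p^{\theta''}:p\in\mathcal{P}\}$ and $\{p^{\theta}:p\in\mathcal{P}\}$ are simple. Let them represent $W$ and $W'$ respectively. Since $m(s)>0$, the signal $\theta$ is non-null for both.\medskip

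\textit{Axiom IIS.} Each $p^{\theta''}$ coincides with $p$ on $S\times\theta$. Hence $V\approx^{S\times\theta}W$, and $V_\theta=W_\theta$.\medskip

\textit{Axiom ISU.} Let $X\in\{W,W'\}$ and $u\in S$. The extended act $f^*=\one_{(u,\theta')}$ satisfies
$$X(f^*)=\min_{p\in\mathcal{P}}\big(m(u)-p(u,\theta)\big)=0=X_\theta(f^*|\theta).$$
Raising its payoff at $(u,\theta)$ to $1$ therefore gives
\begin{equation}\label{eq_bound}
X_\theta(\one_u)\ge X\big(\one_{(u,\theta)}+\one_{(u,\theta')}\big)=
\begin{cases}m(u)&\text{if }X=W,\\ \nu(u)&\text{if }X=W'.\end{cases}
\end{equation}
The left side is the least posterior probability of $u$. As $\nu(s)=m(s)>0$, both $W_\theta$ and $W'_\theta$ are strictly increasing on $\{s,t\}$. Moreover, every posterior of $W'_\theta$ dominates $\nu$, and so equals $\nu$.\medskip

\textit{Axiom RC.} The priors $p^{\theta''}$ and $p^\theta$ differ only at state $r$, so $W\approx^{\{s,t\}\times\Theta}W'$. The act $h=m(t)\one_s-m(s)\one_t$ has $W'_\theta(h)=\mathbb{E}_\nu(h)=0$. Axiom RC, with $(y,z,w)=(m(t),-m(s),0)$, gives $W_\theta(h)=0$. Thus
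$$m(t)q(s)-m(s)q(t)=\mathbb{E}_q(h)\ge V_\theta(h)=W_\theta(h)=0,$$
which is (\ref{eq_goal}).
\end{proof}

\subsection{Appendix B: Other Proofs}
\begin{proof}[Proof of Proposition \ref{prop_limit}]
The calculation in (\ref{eq_nec}) shows that ISU holds at $(V,\theta)$ whenever $V_\theta$ has a single posterior and that posterior dominates $m_V$.\medskip

(a) Give $V_\theta$ the single posterior $\mu_V$. If $\theta\in\Theta_W$, give $W_\theta$ the single posterior $\mu_V$ when $V\approx^{S\times\theta}W$, and $\mu_W$ otherwise. Use CML everywhere else. Each instance of an axiom concerns one signal, so only $\theta$ needs checking.

Axiom IIS holds by construction. Axiom ISU holds because $\mu_V\ge m_V$ and $\mu_W\ge m_W$, and $m_W=m_V$ in the first case. Axiom RC is trivial in the first case, where $V_\theta=W_\theta$. In the second case, $V\approx^{\{s,t\}\times\Theta}W$ implies
$$\mu_V(u)=V(\one_{u\times\Theta})=W(\one_{u\times\Theta})=\mu_W(u)\qquad\text{for }u\in\{s,t\},$$
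so $V_\theta$ and $W_\theta$ agree on every act $y[s]z[t]w$.\medskip

(b) Fix a state $s_0$. Put $k(s_0)=\eta$ and $k(s)=1$ for $s\ne s_0$. For all $V$ and $\theta\in\Theta_V$, give $V_\theta$ the single posterior
$$q(s)=\frac{k(s)m_V(s)}{\sum_{u\in S}k(u)m_V(u)}.$$
This differs from CML whenever $0<m_V(s_0)<M_V$. Axioms IIS and RC follow as in the necessity part of Appendix A, with $k\,m_V$ in place of $m_V$. If $M_V\le\eta$, then $q\ge\eta\,m_V/M_V\ge m_V$, so ISU holds at $(V,\theta)$.
\end{proof}

\end{document}
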